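\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{assumption}{Assumption}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\us}{\underline{s}}
\newcommand{\ur}{\underline{r}}

\begin{document}

\title[Limit error of the Milstein scheme for Volterra equations]{The limit error distribution of the Milstein scheme for singular stochastic Volterra equations: a short proof and a correction}
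\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a stochastic Volterra equation with kernel $u^{H-1/2}/\Gamma(H+1/2)$, $H\in(0,1/2)$, and its Milstein approximation with step $1/n$. We give a short proof that $n^{2H}$ times the error converges stably in law, in every H\"older space of order less than $H$, to the solution of a linear Volterra equation. Liu, Hu and Gao stated such a theorem under the same hypotheses. Their limit equation omits terms containing the second derivatives of the coefficients, and an example shows that it is false in general. We obtain the correct equation, with explicit constants. It reduces to theirs when these terms vanish. The proof replaces the long computation of quadratic variations by Brownian scaling and the ergodic theorem, and it uses no weak convergence theorem for stochastic integrals.
\end{abstract}

\maketitle

\section{Introduction and main result}

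Let $W$ be an $m$-dimensional Brownian motion on a filtered probability space $(\Omega,\cF,(\cF_t)_{t\ge0},\PP)$ satisfying the usual conditions. Fix $T>0$ and $H\in(0,1/2)$, and put
\[
K(u)=u^{H-1/2}/\Gamma(H+1/2)\quad (u>0),\qquad K(u)=0\quad(u\le 0).
\]
We study the stochastic Volterra equation
\begin{equation}\label{sve}
X_t=X_0+\int_0^tK(t-s)b(X_s)\dd s+\int_0^tK(t-s)\sigma(X_s)\dd W_s,\qquad 0\le t\le T,
\end{equation}
with $X_0\in\R^d$, $b:\R^d\to\R^d$ and $\sigma:\R^d\to\R^{d\times m}$. For Lipschitz coefficients it has a unique continuous strong solution \cite[Theorem 3.3]{ALP}. We denote the columns of $\sigma$ by $\sigma_1,\dots,\sigma_m$, and we set $\sigma_0=b$ and $W^0_t=t$. We write $[x]$ for the integer part of $x$ and $\us=[ns]/n$.

Euler schemes for \eqref{sve} have strong order $H$; see \cite{Zh,LHH,RTY}. Fukasawa and Ugai \cite{FU} found the limit law of the normalized error when the coefficients are discretized and the kernel is not. Nualart and Saikia \cite{NS} studied the case in which the kernel is discretized too. More general kernels are treated in \cite{FH,DZJ}.

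The Milstein scheme of \cite{LHH,RTY} has strong order $2H$. It is given by
\begin{align}
X^n_t&=X_0+\sum_{j=0}^m\int_0^tK(t-s)\big(\sigma_j(X^n_{\us})+\nabla\sigma_j(X^n_{\us})M^n_s\big)\dd W^j_s,\label{scheme}\\
M^n_s&=\int_0^s\big(K(s-r)-K(\us-r)\big)\sigma(X^n_{\ur})\dd W_r,\nonumber
\end{align}
where $\nabla\sigma_j$ is the Jacobian matrix. Liu, Hu and Gao \cite{LHG} studied the normalized error $U^n=n^{2H}(X-X^n)$ under the following hypothesis, which we assume throughout.

\begin{assumption}\label{ass}
The functions $b$ and $\sigma$ are twice differentiable, and their first and second derivatives are bounded.
\end{assumption}

We do not require the second derivatives to be continuous. For $0\le j\le m$ and $1\le a,c\le m$, define the vector fields
\[
P^j_{ac}=\nabla\sigma_j\,\nabla\sigma_c\,\sigma_a,\qquad
Q^j_{ac}=\tfrac12\nabla^2\sigma_j(\sigma_a,\sigma_c)=\tfrac12\sum_{i,l=1}^d\sigma^i_a\,\sigma^l_c\,\partial_i\partial_l\sigma_j .
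\]
Let $\cC_0^\alpha$ be the space of $\alpha$-H\"older functions $[0,T]\to\R^d$ that vanish at $0$. Theorem 1.1 of \cite{LHG} asserts that $U^n$ converges stably in law in $\cC_0^{H-\epsilon}$ to the solution of
\begin{equation}\label{their}
U_t=\sum_{j=0}^m\int_0^tK(t-s)\nabla\sigma_j(X_s)U_s\dd W^j_s
+C_M\sum_{a,c,j=1}^m\int_0^tK(t-s)P^j_{ac}(X_s)\dd B^{a,c,j}_s ,
\end{equation}
where $B$ is an independent standard Brownian motion and $C_M$ is some constant.\footnote{We refer to the arXiv version of \cite{LHG} from December 2024, and we have not examined the journal version. We compute $C_M$ afresh and do not use the expression given in the proof there.}

Our aim is a short proof of this limit theorem. It cannot be proved as stated, because \eqref{their} is wrong in general (Example \ref{ex}). We therefore prove it with the correct limit equation, keeping the hypotheses, the topology and the mode of convergence.

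The constants come from the classical identity (see \cite[Theorem 1.3.1]{Mis})
\begin{equation}\label{cH}
\int_\R\big(K(t-r)-K(s-r)\big)^2\dd r=c_H|t-s|^{2H},\qquad c_H=\frac1{\Gamma(2H+1)\sin\pi H}.
\end{equation}
Put $k(s,r)=K(s-r)-K([s]-r)$. By polarization,
\[
\rho(s,r):=\int_\R k(s,v)k(r,v)\dd v
=\frac{c_H}2\Big(|s-[r]|^{2H}+|[s]-r|^{2H}-|s-r|^{2H}-|[s]-[r]|^{2H}\Big).
\]
Define $\kappa$, $\gamma$, $\beta$ and $C_M>0$ by
\begin{align*}
\kappa&=\int_0^1\rho(s,s)\dd s=\frac{c_H}{2H+1},&
C_M^2&=\int_0^1\!\!\int_{-\infty}^sk(s,r)^2\rho(r,r)\dd r\dd s,\\
\gamma&=\int_0^1\rho(s,s)^2\dd s=\frac{c_H^2}{4H+1},&
\beta&=\int_0^1\!\!\int_{-\infty}^sk(s,r)^2\rho(s,r)\dd r\dd s .
\end{align*}
They are finite because $|\rho|\le c_H$. Let $(B^{a,c,j},\tilde B^{a,c,j})_{1\le a,c,j\le m}$ be a centered Brownian motion independent of $\cF$, defined on an extension of the probability space, with the following covariance. The process $B$ is standard, components with different $j$ are independent, and
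\begin{equation}\label{cov}
\E\big[B_1^{a,c,j}\tilde B_1^{a',c',j}\big]=\frac{\beta}{C_M}\,\Pi^{ac}_{a'c'},\qquad
\E\big[\tilde B_1^{a,c,j}\tilde B_1^{a',c',j}\big]=\gamma\,\Pi^{ac}_{a'c'}+(\gamma-\kappa^2)\delta_{ac}\delta_{a'c'},
\end{equation}
where $\Pi^{ac}_{a'c'}=\delta_{aa'}\delta_{cc'}+\delta_{ac'}\delta_{ca'}$. Lemma \ref{moments} shows that this is indeed a covariance.

\begin{thm}\label{main}
Let Assumption \ref{ass} hold and let $\epsilon\in(0,H)$. Then $U^n=n^{2H}(X-X^n)$ converges stably in law in $\cC_0^{H-\epsilon}$ to the unique continuous adapted solution $U$ of
\begin{equation}\label{limit}
\begin{aligned}
U_t={}&\sum_{j=0}^m\int_0^tK(t-s)\nabla\sigma_j(X_s)U_s\dd W^j_s
+C_M\sum_{a,c,j=1}^m\int_0^tK(t-s)P^j_{ac}(X_s)\dd B^{a,c,j}_s\\
&+\kappa\sum_{j=0}^m\sum_{a=1}^m\int_0^tK(t-s)Q^j_{aa}(X_s)\dd W^j_s
+\sum_{a,c,j=1}^m\int_0^tK(t-s)Q^j_{ac}(X_s)\dd\tilde B^{a,c,j}_s .
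\end{aligned}
\end{equation}
That is, $\E[\Theta\,\phi(U^n)]\to\E[\Theta\,\phi(U)]$ for every bounded $\cF$-measurable $\Theta$ and every bounded continuous $\phi:\cC_0^{H-\epsilon}\to\R$.
\end{thm}

The first line of \eqref{limit} is \eqref{their}. So Theorem \ref{main} gives the statement of \cite{LHG} whenever the second line vanishes, for instance when $b$ and $\sigma$ are affine. The next example, which does not use the theorem, shows that the second line cannot be dropped.

\begin{example}\label{ex}
Take $d=2$, $m=1$, $X_0=0$, $\sigma=(1,0)^\top$ and $b(x)=(0,g(x_1))^\top$, with $g(z)=\sqrt{1+z^2}$. Assumption \ref{ass} holds. Since $\nabla\sigma=0$, the solution of \eqref{their} is $U=0$ for every value of $C_M$.

The first components of $X$ and $X^n$ both equal $Z_t=\int_0^tK(t-s)\dd W_s$, and the first component of $M^n_s$ is $Z_s-Z_{\us}$. As $g''(z)=(1+z^2)^{-3/2}$, the second component of $U^n_T$ is
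\[
n^{2H}\int_0^TK(T-s)\big(g(Z_s)-g(Z_{\us})-g'(Z_{\us})(Z_s-Z_{\us})\big)\dd s\ \ge\ \frac{J_n}{2\,(1+\sup_{t\le T}Z_t^2)^{3/2}},
\]
where $J_n=n^{2H}\int_0^TK(T-s)(Z_s-Z_{\us})^2\dd s$. The Gaussian variable $Z_s-Z_{\us}$ has variance at most $c_Hn^{-2H}$, so $(J_n)$ is bounded in $L^2$. This variance is also at least $\int_0^{s-\us}K(u)^2\dd u$, so for some $c_0>0$
\[
\E J_n\ge c_0\int_0^T(ns-[ns])^{2H}\dd s\longrightarrow\frac{c_0T}{2H+1}>0 .
\]
Hence $J_n$ does not tend to $0$ in probability, and neither does $U^n_T$.
\end{example}

The missing terms are lost in \cite[Lemma 3.19]{LHG}. The Taylor remainders $\mathcal R^{n,2}_b$ and $\mathcal R^{n,2}_\sigma$ treated there have size $n^{2H}|X^n_s-X^n_{\us}|^2$. They are shown to be bounded, and are then taken to vanish.

Theorem \ref{main} is in line with what is known for ordinary stochastic differential equations. The limit law of the Euler error is due to Kurtz and Protter \cite{KP} and Jacod and Protter \cite{JP}. For the Milstein scheme it is due to Yan \cite{Yan}, whose limit also contains second derivatives. See \cite{FHK} for a recent result in which the Hessian of the drift drives the limit.

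As in these works, we linearize the error equation and apply a martingale limit theorem. Tightness in H\"older spaces is obtained as in \cite{FU}. The proof in \cite{LHG} then follows \cite{FU}: it computes quadratic variations and covariations term by term, in sixteen lemmas, and identifies the limit by the Kurtz--Protter theory and uniqueness in law. We avoid this work by three observations.
\begin{enumerate}
\item If the coefficients are frozen \emph{before} any bracket is computed, the local error becomes a fixed function of $X_s$ times a process $\chi^n_s$ that does not depend on $b$ or $\sigma$.
\item The process $\chi^n$ is a rescaling of a single process whose law is periodic in time. One application of the ergodic theorem gives all the brackets.
\item Up to a uniformly small error, the solution of the linearized equation is a linear combination of finitely many increments of the noise, with coefficients that do not depend on $n$. So only a finite-dimensional limit has to be taken.
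\end{enumerate}
Each device has precedents. Freezing coefficients on a short window is standard in high-frequency statistics \cite{JPbook}, and it is applied to single Volterra integrals in \cite{DZJ}. Scaling and ergodicity give the classical computation of the power variations of fractional Brownian motion; see \cite{Rog}. Hong, Jin, Wang and Yang \cite{HJWY} use uniform finite-dimensional approximation to find error distributions for stochastic partial differential equations.

Section \ref{sec2} contains the moment bounds and the ergodic lemma, and Section \ref{sec3} proves Theorem \ref{main}. No result of \cite{LHG} or \cite{FU} is used, and the strong rate $2H$ is proved along the way.

\section{Technical lemmas}\label{sec2}

Throughout, $p\ge2$ is arbitrary and $\|\cdot\|_p$ is the norm of $L^p(\PP)$. The constant $C$ depends only on $p,H,T,X_0,b,\sigma$.

We work on a product extension that carries $(B,\tilde B)$ and one more independent Brownian motion, which we use to continue $W$ to negative times. For $t<0$, let $\cF_t$ be generated by the increments of $W$ before $t$. For $t\ge0$, we add to $\cF_t$ the path of $W$ on $(-\infty,0]$ and the path of $(B,\tilde B)$ on $[0,t]$. The symbol $\cF$ keeps its meaning, and $\cG$ is the completed $\sigma$-field generated by $(W_t)_{0\le t\le T}$.

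The Burkholder--Davis--Gundy and Minkowski inequalities give, for progressive $Y$,
\begin{equation}\label{bdg}
\Big\|\int_IY_r\dd W^j_r\Big\|_p^2\le C\int_I\|Y_r\|_p^2\dd r .
\end{equation}
Here $I$ is any interval if $j\ge1$, and $I\subset[0,T]$ if $j=0$. The same bound holds with $B$ or $\tilde B$ as integrator. Put
\[
k_n(s,r)=n^H\big(K(s-r)-K(\us-r)\big)=\sqrt n\,k(ns,nr).
\]

\begin{lem}\label{kernel}
For $s\in\R$ and $h\ge2/n$,
\[
\int_\R k_n(s,r)^2\dd r\le c_H,\qquad \int_\R|k_n(s,r)|\dd r\le Cn^{-1/2},\qquad\int_{-\infty}^{s-h}k_n(s,r)^2\dd r\le C(nh)^{2H-2}.
\]
\end{lem}

\begin{proof}
By a change of variable we may assume $n=1$. The first bound follows from \eqref{cH}. The other two follow from the first and the mean value estimate $|k(s,r)|\le C(s-r)^{H-3/2}$ for $s-r\ge2$, because $H-3/2<-1$.
\end{proof}

Let $\LL^p$ be the Banach space of progressive processes on $[0,T]$, taken up to modification, for which the equivalent norms
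\[
\|Y\|_{p,\lambda}=\sup_{t\le T}e^{-\lambda t}\|Y_t\|_p,\qquad\lambda\ge0,
\]
are finite. For $Y=(Y_0,\dots,Y_m)$ with $\R^d$-valued components, put
\[
(\cK Y)_t=\sum_{j=0}^m\int_0^tK(t-s)Y_{j,s}\dd W^j_s .
\]

\begin{lem}\label{operator}
Let $Y\in\LL^p$.
\begin{itemize}
\item[(i)] $\|(\cK Y)_t-(\cK Y)_s\|_p\le C|t-s|^H\|Y\|_{p,0}$.
\item[(ii)] $\|\cK Y\|_{p,\lambda}\le C\lambda^{-H}\|Y\|_{p,\lambda}$ for $\lambda>0$.
\item[(iii)] If $(R^n)$ is bounded in $\LL^2$ and $\|R^n_s\|_2\to0$ for each $s>0$, then $\cK R^n\to0$ in $\LL^2$.
\end{itemize}
\end{lem}

\begin{proof}
Apply \eqref{bdg}. For (i), use \eqref{cH}. For (ii), use $\int_0^\infty e^{-2\lambda u}K(u)^2\dd u=C\lambda^{-2H}$. For (iii), note that $K^2\in L^q(0,T)$ for some $q>1$, and use H\"older's inequality and dominated convergence.
\end{proof}

By (i) and Kolmogorov's criterion, $\cK Y$ has a continuous version if $p>1/H$. In the same way $M^n$, and the processes $\xi^n,\zeta^n$ defined below, have versions that are continuous on each interval $[i/n,(i+1)/n)$. We always use these versions. Write
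\[
f=(\sigma_0,\dots,\sigma_m),\qquad Y^n_s=f(X^n_{\us})+\nabla f(X^n_{\us})M^n_s,\qquad\Delta^n_s=X^n_s-X^n_{\us}-M^n_s ,
\]
so that $X=X_0+\cK f(X)$ and $X^n=X_0+\cK Y^n$.

\begin{lem}\label{apriori}
The processes $X$, $X^n$, $Y^n$, $n^HM^n$ and $n^{2H}\Delta^n$ are bounded in $\LL^p$, uniformly in $n$. Moreover $\|X_t-X_s\|_p\le C|t-s|^H$.
\end{lem}

\begin{proof}
By Lemma \ref{operator}(ii), $V\mapsto X_0+\cK f(V)$ is a contraction of $\LL^p$ for large $\lambda$. Its fixed point is $X$, and Lemma \ref{operator}(i) gives the bound on the increments.

The scheme is explicit, so induction over the grid shows that $X^n\in\LL^p$ for each $n$. We have
\begin{equation}\label{M}
n^HM^n_s=\int_0^sk_n(s,r)\sigma(X^n_{\ur})\dd W_r ,
\end{equation}
so $\|n^HM^n_s\|_p\le C(1+\sup_{r\le s}\|X^n_r\|_p)$ by \eqref{bdg} and Lemma \ref{kernel}. Hence $\|Y^n\|_{p,\lambda}\le C(1+\|X^n\|_{p,\lambda})$ and
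\[
\|X^n\|_{p,\lambda}\le|X_0|+C\lambda^{-H}(1+\|X^n\|_{p,\lambda}).
\]
Taking $\lambda$ large bounds $X^n$, and therefore $Y^n$ and $n^HM^n$. Finally, \eqref{scheme} gives
\begin{equation}\label{Delta}
n^{2H}\Delta^n_s=n^H\int_0^sk_n(s,r)Y^n_{0,r}\dd r+\sum_{c=1}^m\int_0^sk_n(s,r)\nabla\sigma_c(X^n_{\ur})\,n^HM^n_r\dd W^c_r .
\end{equation}
By Lemma \ref{kernel}, the first term is $O(n^{H-1/2})$ in $L^p$ and the second is bounded.
\end{proof}

Next we solve the linearized equation. For an $\R^d$-valued process $V$, let $AV$ be the process $(\nabla\sigma_j(X_s)V_s)_{0\le j\le m}$.

\begin{lem}\label{linear}
For $F\in\LL^p$, the equation $V=F+\cK(AV)$ has a unique solution $V=\cS F$ in $\LL^p$, and $\cS$ is a bounded linear operator on $\LL^p$. If $g$ is a deterministic continuous function that vanishes on $[0,u]$, and $\vartheta\in L^4$ is an $\cF_u$-measurable vector, then
\begin{equation}\label{pull}
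\cS(g\vartheta)=\cS(gI_d)\,\vartheta .
\end{equation}
Here $\cS$ acts on each column of $gI_d$, and the matrix process $\cS(gI_d)$ is $\cG$-measurable.
\end{lem}

\begin{proof}
Since $\nabla f$ is bounded, Lemma \ref{operator}(ii) shows that $\cK A$ is a contraction for large $\lambda$. Thus $\cS=\sum_{i\ge0}(\cK A)^i$. Every term of the series for $\cS(gI_d)$ is $\cG$-measurable and vanishes on $[0,u]$. Hence $\cS(gI_d)\vartheta$ is adapted and belongs to $\LL^2$, and $\vartheta$ can be moved inside the stochastic integrals. So this process solves the equation with $F=g\vartheta$.
\end{proof}

We now introduce the process that carries all the oscillation. For $s\in\R$ and $1\le a,c\le m$, put
\[
\xi^{n,a}_s=\int_{-\infty}^sk_n(s,r)\dd W^a_r,\qquad
\zeta^{n,ac}_s=\int_{-\infty}^sk_n(s,r)\,\xi^{n,a}_r\dd W^c_r ,
\]
and let $\chi^n_s=(\zeta^{n,ac}_s,\ \xi^{n,a}_s\xi^{n,c}_s)_{a,c}\in\R^{2m^2}$. By \eqref{bdg} and Lemma \ref{kernel}, these variables are bounded in every $L^p$, uniformly in $n$ and $s$. We omit the superscript $n$ when $n=1$.

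\begin{lem}\label{ergodic}
For every polynomial $g$ and every $t\ge0$,
\[
\int_0^tg(\chi^n_s)\dd s\longrightarrow t\int_0^1\E g(\chi_s)\dd s\qquad\text{in }L^1 .
\]
\end{lem}

\begin{proof}
Since $k_n(s,r)=\sqrt n\,k(ns,nr)$, the variable $\chi^n_s$ is $\chi_{ns}$ computed from the Brownian motion $\sqrt n\,W_{\cdot/n}$. So the left side has the law of $\frac1n\int_0^{nt}g(\chi_s)\dd s$.

Since $k(s+1,r+1)=k(s,r)$, the integral $\int_i^{i+1}g(\chi_s)\dd s$ is a fixed measurable function of $(w_i,w_{i-1},\dots)$, where the paths $w_i=(W_{i+u}-W_i)_{0\le u\le1}$, $i\in\mathbb Z$, are i.i.d. These integrals therefore form a stationary ergodic integrable sequence. By Birkhoff's theorem their averages converge in $L^1$ to their mean. The remaining interval $\big[[nt],nt\big]$ contributes $O(1/n)$ in $L^1$.
\end{proof}

Put $\mu=\int_0^1\E\chi_s\dd s$ and $\Sigma=\int_0^1\E[\chi_s\chi_s^\top]\dd s-\mu\mu^\top$. These are the mean and the covariance matrix of $\chi$ at an independent uniform time in $[0,1]$.

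\begin{lem}\label{moments}
We have $\mu=(0,\kappa\delta_{ac})_{a,c}$, and $\Sigma$ is the covariance matrix prescribed in Section~1 for the vector $(C_MB_1^{a,c,j},\tilde B_1^{a,c,j})_{a,c}$, for each $j$.
\end{lem}

\begin{proof}
The process $\xi$ is centered Gaussian with $\E[\xi^a_s\xi^c_r]=\delta_{ac}\rho(s,r)$, and $\E\zeta_s=0$. This gives $\mu$. By It\^o's isometry and Wick's formula,
\begin{align*}
\E[\zeta^{ac}_s\zeta^{a'c'}_s]&=\delta_{aa'}\delta_{cc'}\int_{-\infty}^sk(s,r)^2\rho(r,r)\dd r,\\
\E[\xi^a_s\xi^c_s\xi^{a'}_s\xi^{c'}_s]&=\big(\Pi^{ac}_{a'c'}+\delta_{ac}\delta_{a'c'}\big)\rho(s,s)^2 .
\end{align*}
For the mixed moment, fix $s$ and put $Z^a_r=\int_{-\infty}^rk(s,v)\dd W^a_v$. Then $\E[\xi^a_rZ^{a'}_r]=\delta_{aa'}\rho(s,r)$, and It\^o's formula gives
\[
\xi^{a'}_s\xi^{c'}_s=\delta_{a'c'}\rho(s,s)+\int_{-\infty}^sk(s,r)\big(Z^{a'}_r\dd W^{c'}_r+Z^{c'}_r\dd W^{a'}_r\big).
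\]
By the isometry again, $\E[\zeta^{ac}_s\xi^{a'}_s\xi^{c'}_s]=\Pi^{ac}_{a'c'}\int_{-\infty}^sk(s,r)^2\rho(s,r)\dd r$. Integrate the three identities over $s\in[0,1]$, subtract $\mu\mu^\top$, and compare with \eqref{cov}.
\end{proof}

We shall use two standard facts about convergence in law, which we denote by $\Rightarrow$.
\begin{itemize}
\item[(F1)] \emph{Martingale central limit theorem} \cite[Theorem 7.1.4]{EK}. Let $L^n$ be continuous vector-valued local martingales starting at $0$, and let $\Lambda$ be a deterministic matrix. If $\langle L^n\rangle_t\to t\Lambda$ in probability for every $t$, then $L^n$ converges in law to a centered Brownian motion with covariance $\Lambda$.
\item[(F2)] \emph{Uniform approximation} (cf.\ \cite[Theorem 3.2]{Bil}). Let $Z^n$, $n\le\infty$, be random vectors. Suppose that for every $\eta>0$ there are $\tilde Z^n$ with $\tilde Z^n\Rightarrow\tilde Z^\infty$ and $\E[|Z^n-\tilde Z^n|\wedge1]\le\eta$ for all $n\le\infty$. Then $Z^n\Rightarrow Z^\infty$, as one sees by testing against bounded Lipschitz functions.
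\end{itemize}

\section{Proof of the main result}\label{sec3}

\subsection{Decomposition of the normalized error}
We have $U^n=\cK\cE^n$, where $\cE^n=n^{2H}(f(X)-Y^n)$.

\begin{lem}\label{rate}
The sequences $(\cE^n)$ and $(U^n)$ are bounded in $\LL^p$, and $\|U^n_t-U^n_s\|_p\le C|t-s|^H$.
\end{lem}

\begin{proof}
Since $f$ and $\nabla f$ are Lipschitz and $X^n_s-X^n_{\us}=M^n_s+\Delta^n_s$,
\[
|\cE^n_s|\le n^{2H}|f(X_s)-f(X^n_s)|+n^{2H}|f(X^n_s)-Y^n_s|
\le C|U^n_s|+Cn^{2H}\big(|M^n_s+\Delta^n_s|^2+|\Delta^n_s|\big).
\]
By Lemmas \ref{apriori} and \ref{operator}(ii), $\|\cE^n\|_{p,\lambda}\le C\lambda^{-H}\|\cE^n\|_{p,\lambda}+C$, and this norm is finite. Take $\lambda$ large, and then apply Lemma \ref{operator}(i).
\end{proof}

Let $\Psi_{j,s}$ be the $d\times2m^2$ matrix with columns $P^j_{ac}(X_s)$ and $Q^j_{ac}(X_s)$, ordered so that
\[
\Psi_{j,s}\chi^n_s=\sum_{a,c=1}^m\big(P^j_{ac}(X_s)\zeta^{n,ac}_s+Q^j_{ac}(X_s)\xi^{n,a}_s\xi^{n,c}_s\big).
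\]
The process $\Psi$ belongs to every $\LL^p$, and it is progressive for the filtration generated by $(W_t)_{t\ge0}$.

\begin{lem}\label{expansion}
The remainder $R^n=\cE^n-AU^n-\Psi\chi^n$ is bounded in $\LL^2$, and $\|R^n_s\|_2\to0$ for every $s\in(0,T]$.
\end{lem}

\begin{proof}
Boundedness follows from Lemma \ref{rate}. Fix $s>0$, and put $h=n^{-1/2}$ and $u=s-2h$. Take $n\ge4$ so large that $u>0$. Call a term \emph{negligible} if it tends to $0$ in every $L^p$, uniformly over the stated range of times, and write $\approx$ for equality up to a negligible term. By H\"older's inequality, a negligible term stays negligible when it is multiplied by one that is bounded in every $L^p$.

By Lemmas \ref{apriori} and \ref{rate},
\begin{equation}\label{D}
D^n_r:=X_r-X^n_{\ur}=M^n_r+\Delta^n_r+n^{-2H}U^n_r\quad\text{satisfies}\quad n^HD^n_r\approx n^HM^n_r .
\end{equation}
In particular $X^n_{\ur}\approx X_r\approx X_u$ for $r\in[u,s]$. The same relations hold after applying the Lipschitz maps $f$ and $\nabla f$.

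\emph{Freezing the coefficients.} Consider a stochastic integral against $k_n(r,\cdot)$ whose integrand is bounded in every $L^p$. By \eqref{bdg} and Lemma \ref{kernel}, it changes by a negligible term if we restrict it to $[r-h,r]$, because $nh\to\infty$. It also changes by a negligible term if we then alter the integrand by a negligible term.

Apply this to \eqref{M} and to $\xi^n_r$. Since $X_u$ is $\cF_u$-measurable, we get for $r\in[s-h,s]$
\begin{equation}\label{freezeM}
n^HM^n_r\approx\int_{r-h}^rk_n(r,v)\sigma(X_u)\dd W_v\approx\sigma(X_u)\xi^n_r .
\end{equation}
The first term of \eqref{Delta} is negligible because $H<1/2$. Treating the second term in the same way, and inserting \eqref{freezeM}, we get
\begin{equation}\label{freezeD}
n^{2H}\Delta^n_s\approx\sum_{c=1}^m\int_{s-h}^sk_n(s,r)\nabla\sigma_c(X_u)\sigma(X_u)\xi^n_r\dd W^c_r
\approx\sum_{a,c=1}^m(\nabla\sigma_c\,\sigma_a)(X_u)\,\zeta^{n,ac}_s .
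\end{equation}
In the last members of \eqref{freezeM} and \eqref{freezeD} we may now replace $X_u$ by $X_s$.

\emph{Taylor expansion.} With $z=x-y$,
\[
f(x)-f(y)-\nabla f(y)z=\int_0^1\big(\nabla f(x-vz)-\nabla f(x-z)\big)z\dd v=\tfrac12\nabla^2f(x)(z,z)+|z|^2\omega(x,y),
\]
where $\omega(x,x)=0$. The function $\omega$ is bounded, and $\omega(x,y)\to0$ as $y\to x$ because $\nabla f$ is differentiable at $x$. Taking $x=X_s$ and $y=X^n_{\us}$, and using \eqref{D}, we obtain
\[
\cE^n_s=\nabla f(X^n_{\us})\big(U^n_s+n^{2H}\Delta^n_s\big)+\tfrac12\nabla^2f(X_s)\big(n^HD^n_s,n^HD^n_s\big)+|n^HD^n_s|^2\,\omega(X_s,X^n_{\us}).
\]
The factor $\omega(X_s,X^n_{\us})$ is bounded and tends to $0$ in probability, so the last term is negligible. Also $\nabla f(X^n_{\us})\approx\nabla f(X_s)$, and $n^HD^n_s\approx\sigma(X_s)\xi^n_s$ by \eqref{D} and \eqref{freezeM}. Together with \eqref{freezeD}, this gives $\cE^n_s\approx(AU^n)_s+\Psi_s\chi^n_s$.
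\end{proof}

Define the noises
\begin{gather*}
N^{n,j}_t=\int_0^t\chi^n_s\dd W^j_s\quad(0\le j\le m),\\
N^{\infty,0}_t=\mu t,\qquad N^{\infty,j}_t=\mu W^j_t+\big(C_MB^{a,c,j}_t,\tilde B^{a,c,j}_t\big)_{a,c}\quad(1\le j\le m),
\end{gather*}
and, for $n\le\infty$, put
\[
F^n_t=\sum_{j=0}^m\int_0^tK(t-s)\Psi_{j,s}\dd N^{n,j}_s .
\]
For finite $n$ we have $U^n=F^n+\cK R^n+\cK(AU^n)$. So Lemmas \ref{expansion}, \ref{operator}(iii) and \ref{linear} give
\begin{equation}\label{reduction}
U^n-\cS F^n=\cS\cK R^n\longrightarrow0\qquad\text{in }\LL^2 .
\end{equation}
Since $\Psi_{j,s}\mu=\kappa\sum_aQ^j_{aa}(X_s)$, the limit equation \eqref{limit} reads $U=F^\infty+\cK(AU)$. We must therefore show that $\cS F^n$ converges to $\cS F^\infty$.

\subsection{The limit of the driving noise}

\begin{lem}\label{noise}
For every $\cG$-measurable random vector $\Theta$, the finite-dimensional distributions of $(\Theta,N^n)$ converge to those of $(\Theta,N^\infty)$.
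\end{lem}

\begin{proof}
By Lemma \ref{ergodic}, the following limits hold in $L^1$ for $1\le j,j'\le m$:
\begin{gather*}
N^{n,0}_t\to\mu t,\qquad\langle N^{n,j},W^{j'}\rangle_t=\delta_{jj'}\int_0^t\chi^n_s\dd s\to\delta_{jj'}\,t\mu,\\
\langle N^{n,j},N^{n,j'}\rangle_t=\delta_{jj'}\int_0^t\chi^n_s(\chi^n_s)^\top\dd s\to\delta_{jj'}\,t(\mu\mu^\top+\Sigma).
\end{gather*}
By Lemma \ref{moments}, the limiting brackets are those of the Brownian motion $(W,N^{\infty,1},\dots,N^{\infty,m})$. So (F1) shows that the finite-dimensional distributions of $(W,N^n)$ converge to those of $(W,N^\infty)$. This proves the lemma when $\Theta$ is a continuous function of finitely many values of $W$. Every $\cG$-measurable $\Theta$ is a limit in probability of such functions, and (F2) applies.
\end{proof}

\subsection{Reduction to finitely many increments}

\begin{lem}\label{finite}
For every $\eta>0$ there are a partition $0=t_0<\dots<t_L=T$ and $\cG$-measurable random matrices $G_{l,j}(t)$, none of them depending on $n$, such that
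\[
\Big\|(\cS F^n)_t-\sum_{l=0}^{L-1}\sum_{j=0}^mG_{l,j}(t)\big(N^{n,j}_{t_{l+1}}-N^{n,j}_{t_l}\big)\Big\|_2\le\eta\qquad\text{for all }t\le T,\ n\le\infty .
\]
\end{lem}

\begin{proof}
By \eqref{bdg} and H\"older's inequality, every progressive matrix process $Z$ satisfies
\begin{equation}\label{NZ}
\Big\|\int_0^TZ_s\dd N^{n,j}_s\Big\|_2^2\le C\int_0^T\|Z_s\|_4^2\dd s\qquad\text{for all }n\le\infty .
\end{equation}
We make three choices, in this order.
\begin{enumerate}
\item A continuous function $\tilde K$ on $[-T,T]$ that is close to $K$ in $L^2(-T,T)$ and vanishes on $[-T,\tau]$ for some $\tau>0$.
\item A bounded simple process $\tilde\Psi$, adapted to the filtration generated by $(W_t)_{t\ge0}$, that is close to $\Psi$ in $L^4(\Omega\times[0,T])$.
\item A fine partition, of mesh less than $\tau$, such that $\tilde\Psi$ is constant in time on each $[t_l,t_{l+1})$.
\end{enumerate}
Put $g_l(t)=\tilde K(t-t_l)$ and
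\[
\tilde F^n_t=\sum_{l,j}g_l(t)\,\tilde\Psi_{j,t_l}\big(N^{n,j}_{t_{l+1}}-N^{n,j}_{t_l}\big).
\]
The function $g_l$ vanishes on $[0,t_{l+1}]$, so $\tilde F^n$ is adapted. The difference $F^n_t-\tilde F^n_t$ is an integral over $[0,T]$ against $N^n$. For $s\in[t_l,t_{l+1})$ its integrand is
\[
(K-\tilde K)(t-s)\,\Psi_s+\tilde K(t-s)\,(\Psi_s-\tilde\Psi_s)+\big(\tilde K(t-s)-\tilde K(t-t_l)\big)\tilde\Psi_s .
\]
By \eqref{NZ}, the three choices make the contributions of these three terms in turn as small as we wish, uniformly in $t$ and $n\le\infty$. Since $\cS$ is bounded on $\LL^2$, we can arrange that $\|\cS F^n-\cS\tilde F^n\|_{2,0}\le\eta$ for all $n\le\infty$. Now \eqref{pull}, with $u=t_{l+1}$, gives
\[
\cS\tilde F^n=\sum_{l,j}\cS(g_lI_d)\,\tilde\Psi_{j,t_l}\big(N^{n,j}_{t_{l+1}}-N^{n,j}_{t_l}\big).
\]
So we may take $G_{l,j}(t)=\cS(g_lI_d)_t\,\tilde\Psi_{j,t_l}$.
\end{proof}

\subsection{Tightness and conclusion}

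\begin{proof}[Proof of Theorem \ref{main}]
\emph{The limit equation.} The process $U=\cS F^\infty$ solves \eqref{limit}, belongs to every $\LL^p$, and is measurable with respect to $\cG\vee\sigma(B,\tilde B)$. By \eqref{bdg} and \eqref{cH}, $\|U_t-U_s\|_p\le C|t-s|^H$. So $U$ has a version with paths in $\cC_0^\alpha$ for all $\alpha<H$.

For uniqueness, let $V$ be the difference of two continuous adapted solutions. Let $\tau_i=\inf\{t:|V_t|\ge i\}$ and $V'_t=V_t1_{\{t<\tau_i\}}$. Then $V'$ is bounded, and the local property of stochastic integrals gives $|V'_t|\le|\cK(AV')_t|$ almost surely for each $t$. Lemma \ref{operator}(ii) with large $\lambda$ forces $V'=0$. Letting $i\to\infty$ gives $V=0$.

\emph{Finite-dimensional distributions.} Let $\Theta$ be bounded and $\cG$-measurable, and fix finitely many times $t$. Apply Lemma \ref{noise} to the vector formed by $\Theta$ and the matrices $G_{l,j}(t)$ at these times. It shows that the finite sums in Lemma \ref{finite} converge in law, jointly with $\Theta$, to the corresponding sums for $n=\infty$. By (F2) and \eqref{reduction}, the finite-dimensional distributions of $(\Theta,U^n)$ converge to those of $(\Theta,U)$.

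\emph{Tightness.} By Lemma \ref{rate} and Kolmogorov's criterion \cite[Theorem I.2.1]{RY},
\[
\sup_n\E\|U^n\|_{\cC_0^{H-\epsilon/2}}<\infty .
\]
Closed balls of $\cC_0^{H-\epsilon/2}$ are compact in $\cC_0^{H-\epsilon}$. Hence $(U^n)$ is tight in the closure of $\cC_0^{H-\epsilon/2}$ in $\cC_0^{H-\epsilon}$. This closure is a separable Banach space whose Borel $\sigma$-field is generated by the point evaluations. By Prokhorov's theorem, $(\Theta,U^n)\Rightarrow(\Theta,U)$ in $\R\times\cC_0^{H-\epsilon}$. Therefore $\E[\Theta\,\phi(U^n)]\to\E[\Theta\,\phi(U)]$ for every bounded continuous $\phi$.

Finally, let $\Theta$ be bounded and only $\cF$-measurable. Replacing it by $\E[\Theta\mid\cG]$ changes neither expectation, because $U^n$ is $\cG$-measurable, $U$ is $\cG\vee\sigma(B,\tilde B)$-measurable, and $(B,\tilde B)$ is independent of $\cF$. This completes the proof.
\end{proof}

\begin{thebibliography}{99}

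\bibitem{ALP} E. Abi Jaber, M. Larsson and S. Pulido, \emph{Affine Volterra processes}, Ann. Appl. Probab. \textbf{29} (2019), 3155--3200.

\bibitem{Bil} P. Billingsley, \emph{Convergence of Probability Measures}, 2nd ed., Wiley, 1999.

\bibitem{DZJ} X. Dai, B. Zhang and D. Jin, \emph{Asymptotic error distribution of Mittag--Leffler Euler method for a fractional stochastic differential equation}, arXiv:2603.20840 (2026).

\bibitem{EK} S. N. Ethier and T. G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem{FHK} M. Fukasawa, M. Hirokane and K. Kardaras, \emph{Error distribution of the local linearization method for stochastic differential equations with additive Brownian noise}, arXiv:2608.16256 (2026).

\bibitem{FH} M. Fukasawa and M. Hojo, \emph{Limit distribution of errors in discretization of stochastic Volterra equations with multidimensional kernel}, arXiv:2504.04668 (2025).

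\bibitem{FU} M. Fukasawa and T. Ugai, \emph{Limit distributions for the discretization error of stochastic Volterra equations with fractional kernel}, Ann. Appl. Probab. \textbf{33} (2023), 5071--5110.

\bibitem{HJWY} J. Hong, D. Jin, X. Wang and G. Yang, \emph{Asymptotic error distribution of accelerated exponential Euler method for parabolic SPDEs}, arXiv:2409.13827 (2024).

\bibitem{JP} J. Jacod and P. Protter, \emph{Asymptotic error distributions for the Euler method for stochastic differential equations}, Ann. Probab. \textbf{26} (1998), 267--307.

\bibitem{JPbook} J. Jacod and P. Protter, \emph{Discretization of Processes}, Springer, 2012.

\bibitem{KP} T. G. Kurtz and P. Protter, \emph{Wong--Zakai corrections, random evolutions, and simulation schemes for SDEs}, in: Stochastic Analysis, Academic Press, 1991, 331--346.

\bibitem{LHH} M. Li, C. Huang and Y. Hu, \emph{Numerical methods for stochastic Volterra integral equations with weakly singular kernels}, IMA J. Numer. Anal. \textbf{42} (2022); arXiv:2004.04916.

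\bibitem{LHG} S. Liu, Y. Hu and H. Gao, \emph{Limit error distributions of Milstein scheme for stochastic Volterra equations with singular kernels}, arXiv:2412.11126 (2024); Electron. J. Probab. \textbf{30} (2025), Paper No. 124.

\bibitem{Mis} Y. Mishura, \emph{Stochastic Calculus for Fractional Brownian Motion and Related Processes}, Lecture Notes in Math. 1929, Springer, 2008.

\bibitem{NS} D. Nualart and B. Saikia, \emph{Error distribution of the Euler approximation scheme for stochastic Volterra equations}, J. Theoret. Probab. \textbf{36} (2023); arXiv:2203.02460.

\bibitem{RY} D. Revuz and M. Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.

\bibitem{RTY} A. Richard, X. Tan and F. Yang, \emph{Discrete-time simulation of stochastic Volterra equations}, Stochastic Process. Appl. \textbf{141} (2021), 109--138.

\bibitem{Rog} L. C. G. Rogers, \emph{Arbitrage with fractional Brownian motion}, Math. Finance \textbf{7} (1997), 95--105.

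\bibitem{Yan} L. Yan, \emph{Asymptotic error for the Milstein scheme for SDEs driven by continuous semimartingales}, Ann. Appl. Probab. \textbf{15} (2005), 2706--2738.

\bibitem{Zh} X. Zhang, \emph{Euler schemes and large deviations for stochastic Volterra equations with singular kernels}, J. Differential Equations \textbf{244} (2008), 2226--2250.

\end{thebibliography}

\end{document}
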